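\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremMain}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\HHh}{\mathcal H}
\newcommand{\UUu}{\mathcal U}
\newcommand{\SSs}{\mathcal S}
\newcommand{\TTt}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Entropy and Devaney chaos in isotopy classes]{Entropy and Devaney chaos\\ in isotopy classes of manifolds}
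\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of a closed connected manifold of dimension at least three whose set of periodic points is small, for instance countable. We prove that $f$ is isotopic to a topologically mixing homeomorphism which has, up to a Borel conjugacy, the same invariant measures as $f$. It is also isotopic to a mixing, Devaney chaotic, volume preserving and ergodic homeomorphism with the same topological entropy as $f$. The volume can be made isomorphic to any non-atomic ergodic system whose entropy does not exceed that of $f$. If $f$ preserves volume, an arbitrarily small perturbation suffices, which gives a version of the Oxtoby--Ulam theorem with no increase of entropy. The first statement is false on the two-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $f$ be a continuous self-map of an infinite compact metric space, and let $h(f)$ be its topological entropy. The map is \emph{transitive} if any two nonempty open sets $U,V$ satisfy $f^t(U)\cap V\ne\emptyset$ for some $t\ge1$, and \emph{mixing} if they do so for all large $t$. It is \emph{Devaney chaotic} if it is transitive and its periodic points are dense. A \emph{$\delta$-chain} of length $t$ is a sequence $x_0,\dots,x_t$ with $d(f(x_i),x_{i+1})<\delta$, and $f$ is \emph{chain transitive} if any two points are joined by a $\delta$-chain for every $\delta>0$.

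How much entropy do these properties force? On the interval, transitivity forces $\frac12\log2$ \cite{Blo}, and every tree has a positive bound of its own \cite{AKLS,Bal}. \v Spitalsk\'y \cite{Sp1,Sp2} showed that on many other curves even exact Devaney chaos is compatible with arbitrarily small entropy, and he proposed using such results to reach higher-dimensional continua. A transitive dendrite map of zero entropy was found in \cite{BFK}, and the problem for general Peano continua is raised in \cite{KKO1}. These results ask for one chaotic map on a given space. On a manifold there is a finer problem. An isotopy class may force some entropy by itself, and one wants to know whether chaos forces any \emph{more}. Locally, one wants to know whether a given system can be made chaotic by a small perturbation which creates no entropy.

The known perturbation theorems do not answer this. A generic volume preserving homeomorphism is ergodic by the Oxtoby--Ulam theorem \cite{OU} and Devaney chaotic by \cite{DF}, but it has infinite topological entropy \cite{Gui}; cf.~\cite{Yano}. Similarly, a generic chain transitive map of a manifold is exact and has infinite entropy \cite{KKO2}. Extending \cite{LiTh}, Chandgotia and Meyerovitch \cite{CM} realized every aperiodic system by a volume preserving homeomorphism, again one of infinite entropy. Entropy can be controlled in the Anosov--Katok method \cite{AK}, which starts from a circle action. It can also be controlled in the Denjoy--Rees technique \cite{Rees,BCL}, which produces extensions of a given system and so cannot create transitivity.

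We show that, from dimension three on, chaos costs no entropy. \emph{Throughout, $M$ is a closed connected topological manifold of dimension $n\ge3$.} A compact subset of $M$ is \emph{small} if its topological dimension is at most $n-2$ for $n\ge4$, and at most $0$ for $n=3$. A homeomorphism $f$ of $M$ is \emph{admissible} if $\Fix(f^t)$ is small for every $t\ge1$. In particular, a homeomorphism with at most countably many periodic points is admissible.

All measures are Borel probability measures. A measure is \emph{good} if it is non-atomic and has full support; normalized volume is an example. A Borel set is \emph{$f$-full} if it has measure one for every $f$-invariant measure, periodic measures included. Two homeomorphisms are \emph{almost Borel isomorphic} if their restrictions to some invariant full sets are Borel conjugate. They then have the same periodic orbits, the same invariant measures up to isomorphism, and the same topological entropy.

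\newcommand{\theoremMainText}{
Let $f$ be an admissible homeomorphism of a closed connected manifold $M$ of dimension at least three.
\begin{enumerate}
\item[(a)] $f$ is isotopic to a mixing homeomorphism $g$ which is almost Borel isomorphic to $f$. If $f$ is chain transitive, $g$ can be taken arbitrarily close to $f$.
\item[(b)] Let $\lambda$ be a good measure on $M$, and let $T$ be an ergodic automorphism of a non-atomic standard probability space $(X,\nu)$. Then $f$ is isotopic to a mixing, Devaney chaotic, $\lambda$-preserving homeomorphism $g$ such that $(M,\lambda,g)$ is isomorphic to $(X,\nu,T)$ and
$$h(g)=\max\{h(f),\,h_\nu(T)\}.$$
If $f$ preserves $\lambda$, then $g$ can be taken arbitrarily close to $f$.
\end{enumerate}}

\begin{theoremMain}
\theoremMainText
\end{theoremMain}

For $T$ of zero entropy, (b) says that Devaney chaos, mixing, and ergodicity of the volume can be achieved together without changing $h(f)$. For smooth maps the assumption on periodic points can be dropped at an arbitrarily small cost.

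\begin{corollary}\label{C:smooth}
Let $M$ be smooth, with a normalized smooth volume $\lambda$. Let $f$ be any $C^\infty$ diffeomorphism of $M$, and let $h(f)<c\le\infty$. Then $f$ is isotopic to a mixing, Devaney chaotic homeomorphism of entropy $c$ for which $\lambda$ is a Bernoulli measure of maximal entropy. If $f$ preserves $\lambda$, this homeomorphism can be taken arbitrarily close to $f$.
\end{corollary}

Thus, in every isotopy class, the infimum of entropies of Devaney chaotic homeomorphisms is at most the infimum over all $C^\infty$ diffeomorphisms. Next take for $f$ the time-one map of the gradient flow of a Morse function. By (b), every non-atomic ergodic system is realized on every smooth $M$ by a homeomorphism having the volume as a measure of maximal entropy. By (a), $M$ has a mixing homeomorphism whose ergodic measures are just the Dirac measures at finitely many fixed points.

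The last example shows that (a) fails in dimension two. An orientation preserving transitive homeomorphism of the two-sphere has positive entropy unless the complement of its fixed point set is an annulus \cite[Theorem~K]{LT}. Hence none is almost Borel isomorphic to a gradient map with four fixed points.

Our method does not treat homeomorphisms with, say, a hypersurface of fixed points, except through Corollary~\ref{C:smooth}.

\begin{question}
Does part (b) hold for every homeomorphism $f$ of $M$?
\end{question}

The proof starts from the observation that for $n\ge3$ a generic arc is disjoint from all its iterates. We blow up the orbit of such an arc to a wandering family of tubes, in the spirit of Denjoy and Rees. Sliding along a tube joins two orbits and changes no invariant measure. Infinitely many slides are needed, and we arrange that orbits meet them so rarely that no measure appears in the limit. The principle that rarely visited regions contribute little underlies the entropy bound for $P$-Lipschitz maps in \cite{Sp1}; here their contribution is exactly zero.

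Section~\ref{S:prelim} collects the topological tools. Section~\ref{S:mixing} constructs mixing homeomorphisms with no new invariant measures. Section~\ref{S:insert} contains a closing lemma which inserts a prescribed zero-dimensional system and nothing else. The Main Theorem is proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

We write $d$ both for a metric on $M$ and for the uniform distance between maps. The group $\HHh(M)$ of homeomorphisms is complete in the metric $D(f,g)=d(f,g)+d(f^{-1},g^{-1})$. For open $\Omega\subseteq M$, let $\HHh(\Omega)$ be the closed subgroup of homeomorphisms equal to the identity outside $\Omega$. \emph{Generic} refers to Baire category.

A set is \emph{wandering} for $f$ if its images under $f^t$, $t\in\ZZZ$, are pairwise disjoint. The orbit of a wandering Borel set is null for every invariant measure. Points of $\RRR^n=\RRR^{n-1}\times\RRR$ are written $(u,s)$, and $s$ is the \emph{height}. A \emph{flat arc} is the image of $\{0\}\times[-1,1]$ under a chart defined near this segment.

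\subsection{Homeomorphisms and measures}
We use the following standard facts.
\begin{enumerate}
\item[(H1)] Isotopy classes are open, hence also closed, in $\HHh(M)$ \cite{EK}.
\item[(H2)] If $\Omega$ is open and connected, then $\HHh(\Omega)$ acts transitively on $k$-tuples of distinct points of $\Omega$. In particular, any two points of $\Omega$ are the ends of a flat arc in $\Omega$.
\item[(H3)] An orientation preserving germ of a homeomorphism of $(\RRR^n,0)$ is the germ of a homeomorphism supported in any given neighborhood of $0$. This is the stable homeomorphism theorem \cite{Moi,Kir,Qui}.
\item[(H4)] A compact set of dimension at most $n-2$ separates no connected open subset of $M$ \cite[Chapter~IV]{HW}.
\end{enumerate}

The next lemma is a routine variant of the homeomorphic measures theorem \cite{OU}. That theorem says that two good measures on a cube, both vanishing on its boundary, are related by a homeomorphism fixing the boundary pointwise.

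\begin{lemma}\label{L:OU}
If $\mu,\lambda$ are good measures on $M$, then $\xi_*\mu=\lambda$ for some $\xi$ isotopic to the identity. For fixed $\lambda$, one can take $\xi$ arbitrarily close to the identity provided that $\mu$ is weak$^*$ close enough to $\lambda$.
\end{lemma}

\begin{proof}
Good measures form a convex set, so by (H1) it suffices to prove the local statement. There is a surjection $\Phi:[0,1]^n\to M$ which sends Lebesgue measure to $\lambda$ and maps the open cube homeomorphically onto the complement of the image of the boundary \cite[Chapter~9]{AP}. Divide the cube into small cubes $Q$, and let $\Gamma$ be the image of the union of their boundaries. It is closed, nowhere dense and $\lambda$-null.

Most of the mass of $\mu$ lies in finitely many disjoint tiny coordinate balls, and in each of them most of the mass can be pushed off $\Gamma$. Hence $\xi_*\mu(\Gamma)=0$ for generic $\xi$, and we may assume $\mu(\Gamma)=0$. Regard $\mu$ as a measure on the cube. If $\mu$ is close to $\lambda$, the numbers $a_Q=\mu(Q)-\lambda(Q)$ are small. Fix smooth bump functions $\beta_Q$ of integral one supported in $\Int Q$. The homeomorphic measures theorem, applied in each $Q$, carries $\mu$ to the measure with density $1+\sum a_Q\beta_Q$. Moser's flow \cite{Mos} carries the latter to Lebesgue measure, by a compactly supported diffeomorphism which tends to the identity with the $a_Q$. Both maps fix the boundary of the cube, so they descend to $M$.
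\end{proof}

\subsection{General position}
Call a set \emph{thin} if it is contained in a countable union of small compact sets and flat arcs.

\begin{lemma}\label{L:gp}
Let $\Omega$ be open, let $L\subseteq\Omega$ be a countable union of flat arcs, and let $Y$ be thin. Then $\xi(L)\cap Y=\emptyset$ for generic $\xi\in\HHh(\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is one flat arc and that $Y$ is a small compact set or a flat arc. The condition is then open. Since every $\xi(L)$ is flat, it suffices to find a suitable $\xi$ arbitrarily close to the identity. We work in a chart $U\subseteq\Omega$ in which $L$ is a segment.

If $n\ge4$, then by (H4) the arc $L$ is uniformly approximated by polygonal arcs missing $Y$. In these dimensions, close polygonal arcs are related by a small ambient homeomorphism supported near them \cite{BK}.

Let $n=3$. If $Y$ is zero-dimensional, take a plane containing $L$. Cover the trace of $Y$ on it near $L$ by the interiors of disjoint tiny discs, push the trace off $L$ by isotopies inside these discs, and extend over a thin slab. If $Y$ is a segment in a chart $V$, Moise's approximation theorem \cite[Chapter~36]{Moi} gives a small element of $\HHh(U\cap V)$ which makes $Y\cap U$ locally polygonal in $U$. Then almost every small translate of $L$ misses it.
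\end{proof}

\begin{lemma}\label{L:wander}
Let $K$ be a finite disjoint union of flat arcs. Let $\Phi$ be a countable family of homeomorphisms between open subsets of $M$, each with a thin set of fixed points. Then, for generic $\xi\in\HHh(M)$, no $\varphi\in\Phi$ maps a point of $\xi(K)$ into $\xi(K)$. In particular, if $f$ is admissible, then $\xi(K)$ is wandering for generic $\xi$.
\end{lemma}

\begin{proof}
Generically $\xi(K)$ contains no fixed point of any $\varphi$. Let $L,L'\subseteq K$ be disjoint subarcs, and let $Q$ be a compact subset of the domain of $\varphi$. The condition $\varphi(\xi(L)\cap Q)\cap\xi(L')=\emptyset$ is open. It is dense by Lemma~\ref{L:gp} with $\Omega=M\setminus\xi(L)$, because $\varphi(\xi(L)\cap Q)$ is thin. Countably many such conditions suffice.
\end{proof}

\subsection{Retaining a system, and passing to limits}

\begin{definition}
Let $f,g\in\HHh(M)$ and let $\pi:M\to M$ be a continuous surjection. We say that $g$ \emph{retains $f$ via $\pi$} if there is an invariant $f$-full Borel set $R$, the \emph{retained set}, such that every $x\in R$ has exactly one preimage $\hat x$, its \emph{lift}, and $g(\hat x)=\widehat{f(x)}$. If moreover $\pi^{-1}(R)$ is $g$-full, then $g$ retains $f$ \emph{faithfully}.
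\end{definition}

Since $\pi$ is closed, $x\mapsto\hat x$ is a homeomorphism of $R$ onto $\pi^{-1}(R)$. So every $f$-invariant measure lifts to an isomorphic $g$-invariant measure, and both relations are preserved under composition. If $g$ retains $f$ faithfully, then $g$ and $f$ are almost Borel isomorphic and $\Fix(g^t)$ is homeomorphic to $\Fix(f^t)$. In particular, $g$ is admissible if $f$ is.

For continuous surjections $\pi_1,\pi_2,\dots$ of $M$, put $\pi_{j,k}=\pi_{j+1}\cdots\pi_k$ and $\pi_{j,j}=\id$. The sequence is \emph{$\eps$-fast} if $d(\pi_{j,k},\pi_{j,k-1})<\eps2^{-k}$ whenever $0\le j<k$. This holds if each $\pi_k$ is close enough to the identity, given its predecessors. Part (a) of the next lemma is the argument behind Brown's approximation theorem \cite{Bro}.

\begin{lemma}\label{L:limit}
Let $(\pi_k)$ be $\eps$-fast.
\begin{enumerate}
\item[(a)] The uniform limits $p_j=\lim_k\pi_{j,k}$ exist, $d(p_j,\id)\le\eps2^{-j}$, and $x\mapsto(p_j(x))_j$ is a homeomorphism of $M$ onto $\varprojlim(M,\pi_k)$.
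\item[(b)] Suppose that $g_k$ retains $g_{k-1}$ via $\pi_k$, with retained set $R_k$, and that $g_k\to g$ in $\HHh(M)$. Then $g$ retains $g_j$ via $p_j$. The retained set consists of the points of $R_{j+1}$ whose successive lifts lie in $R_{j+2},R_{j+3},\dots$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is injective because $p_j\to\id$. Its image is compact, and is dense because every $p_j$ is onto.

(b) The set described is Borel and invariant. It is full because lifts of invariant measures are invariant. Let $x$ belong to it and have successive lifts $x_k$. By (a), $p_j^{-1}(x)$ is the single point $\hat x=\lim x_k$. The points $g_k(x_k)$ are the successive lifts of $g_j(x)$, and they converge to $g(\hat x)$.
\end{proof}

\subsection{Blow-ups}
A \emph{blow-up} of a compact set $K\subseteq M$ is a continuous surjection $b:M'\to M$ with the following property: for every neighborhood $U$ of $K$, the map $b$ is a uniform limit of homeomorphisms which agree with $b$ over $M\setminus U$. This notion is local. The pull-back of $b$ along a map which is a homeomorphism over a neighborhood of $K$ is again a blow-up.

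The \emph{standard} blow-up of a flat arc is given, in a horizontally rescaled chart and for $|s|\le1$, by
$$b(u,s)=\Big(\rho(|u|,s)\frac{u}{|u|},\,s\Big),\qquad \rho(r,s)=\min\big\{r,\,2(r-\sqrt{1-s^2})^+\big\},$$
and it is the identity elsewhere. Replacing $\rho$ by $\max\{\rho,\delta r\}$ gives the approximating homeomorphisms. The preimage of the arc is the closed unit ball, which we call its \emph{tube}, and there $b(u,s)=(0,s)$. Likewise, the standard blow-up of a point collapses a closed ball radially.

\begin{lemma}\label{L:fibre}
Let $b_i:M_i'\to M$ be blow-ups of countably many pairwise disjoint compact sets $K_i$. Put $\widehat M=\{(x,y_1,y_2,\dots):b_i(y_i)=x\text{ for all }i\}$. Then the projection $q:\widehat M\to M$ is a uniform limit of homeomorphisms. They can be chosen to agree with $q$ over any given compact set $Y$ which misses all the $K_i$.
\end{lemma}

\begin{proof}
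Let $N_k$ be the fibre product of the first $k$ maps. By locality, $N_k\to N_{k-1}$ is a blow-up of the copy of $K_k$. So we can successively identify the spaces $N_k$ with $M$ in such a way that the bonding maps form an $\eps$-fast sequence and are the identity on $Y$. Lemma~\ref{L:limit}(a) identifies $\widehat M=\varprojlim N_k$ with $M$. Under this identification $q$ becomes $p_0$, which is $\eps$-close to the identity and equal to it on $Y$.
\end{proof}

Let $K$ be a finite disjoint union of points or flat arcs which is wandering for $f$. Take a standard blow-up $b$ of each component of $K$, and apply the lemma to all the maps $f^t\circ b$, $t\in\ZZZ$. Then $f$ lifts to $\widehat M$, by shifting coordinates. Identifying $\widehat M$ with $M$ by a homeomorphism close to $q$, we obtain the following.

\begin{corollary}\label{C:blow}
There are $F\in\HHh(M)$ and a surjection $\pi$, arbitrarily close to $f$ and to $\id$, such that $\pi F=f\pi$, the map $\pi$ is one-to-one over the complement of the orbit of $K$, and the preimage of each component of $K$ is a standard ball or tube.
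\end{corollary}

We call $(F,\pi)$ a \emph{blow-up of the orbit of $K$}. The fibres of $\pi$ are connected, so preimages of connected sets are connected. The set $J=\pi^{-1}(K)$ is wandering for $F$. If a homeomorphism $\tau$ preserves every $F^t(J)$ and is the identity elsewhere, then $J$ is wandering for $F\tau$ as well. Hence \emph{$F\tau$ retains $f$ faithfully via $\pi$}, the retained set being the complement of the orbit of $K$.

\subsection{Chains}
A homeomorphism preserving a good measure is chain recurrent, and so chain transitive, as $M$ is connected. If $f$ is chain transitive, then for every $\delta>0$ and all large $t$, any two points of $M$ are joined by a $\delta$-chain of length exactly $t$ \cite[Corollary~14]{RW}. By concatenation, these chains can be taken $\delta$-dense.

\begin{lemma}\label{L:chains}
Let $f$ be chain transitive, let $T$ be a minimal homeomorphism of a Cantor set $C$ with an invariant measure $\nu$, and let $\delta>0$. There is a continuous map $\varphi:C\to M$ with $\delta$-dense image and $d(f\varphi,\varphi T)<\delta$. In addition, either of the following can be arranged.
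\begin{enumerate}
\item[(a)] If $f$ preserves $\lambda$, then $\varphi_*\nu$ is arbitrarily close to $\lambda$.
\item[(b)] If $\psi:C\to M$ is continuous and $f\psi=\psi T$, then $\varphi=\psi$ outside a set of measure less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in M$. For every large $t$, choose a $\delta$-dense $\delta$-chain $x^t_0,\dots,x^t_t$ from $x$ to $x$. Take a nonempty clopen set $B\subseteq C$ whose first return times $t(c)$ are all large, and put $\varphi(T^ic)=x_i^{t(c)}$ for $c\in B$ and $0\le i<t(c)$.

For (a), note that by the ergodic theorem $\lambda$ is approximated by convex combinations of empirical measures of long orbit segments. Joining these segments by chains of bounded length, we can give all the chains $x^t$ empirical measures close to $\lambda$. The measure $\varphi_*\nu$ is a convex combination of those.

For (b), fix $c_0\in C$ and a $\delta$-dense $\delta$-chain $x_0,\dots,x_t$ from $\psi(c_0)$ to $\psi(T^tc_0)$. For a sufficiently small clopen neighborhood $B$ of $c_0$, put $\varphi=x_i$ on $T^i(B)$ for $0<i<t$, and $\varphi=\psi$ elsewhere.
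\end{proof}

\section{Mixing without new invariant measures}\label{S:mixing}

Let $\UUu$ be a finite cover of $M$ by nonempty connected open sets. We call it an \emph{$\eps$-cover for $f$} if $\diam U<\eps$ and $\diam f(U)<\eps$ for all $U\in\UUu$. We say that $f$ \emph{links} $\UUu$ if there is $N\ge0$ such that
$$f^t(U)\cap V\ne\emptyset\qquad\text{for all }U,V\in\UUu\text{ and }N<t\le N+1000.$$
Every homeomorphism links the cover $\{M\}$.

\begin{proposition}\label{P:mixing}
Let $f$ be admissible and link an $\eps$-cover $\UUu$. Let $Y$ be a compact invariant set of dimension at most zero. Then there is a mixing homeomorphism $g$, isotopic to $f$ and with $D(g,f)\le50\eps$, which retains $f$ faithfully via a map $\eps$-close to the identity. The retained set contains $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: the inductive data.} Put $g_0=f$. At stage $k\ge1$ we shall choose a finite disjoint union $K_k$ of flat arcs, wandering for $g_{k-1}$. We take a blow-up $(F_k,\pi_k)$ of its orbit and put
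$$J_k=\pi_k^{-1}(K_k),\qquad g_k=F_k\tau_k,\qquad B_k=\bigcup_{|t|\le3^k}g_k^t(J_k),$$
where $\tau_k\in\HHh(\Int J_k)$. Then $g_k$ retains $g_{k-1}$ faithfully, so it is admissible. The blow-ups are taken so that $(\pi_k)$ is $\eps$-fast, $F_k$ is isotopic to $g_{k-1}$, and $D(F_k,g_{k-1})<\eps2^{-k}$. By the Alexander trick in the tubes, $g_k$ is isotopic to $f$.

Write $M_k$ for the copy of $M$ on which $g_k$ acts. A subset of $M_j$ is also regarded as a subset of $M_k$, $k>j$, by taking its preimage under $\pi_{j,k}$. With this convention,
\begin{equation}\label{E:cover}
\pi_{j,k}\,g_k=g_j\,\pi_{j,k}\qquad\text{outside }J_{j+1}\cup\dots\cup J_k.
\end{equation}
Cut a $g_k$-orbit after each visit to $J_{l+1}\cup\dots\cup J_k$. Each piece projects to a segment of a $g_l$-orbit. So it visits $J_l$ at most once, and $B_l$ at most $3^{l+1}$ times. By downward induction on $l$, there are at most $2^{k-l}$ pieces. Summing over $l$ gives:
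\begin{equation}\label{E:count}
\text{every $g_k$-orbit visits $B_1\cup\dots\cup B_k$ fewer than $3^{k+2}$ times.}
\end{equation}
Call a subset of $M_k$ \emph{clean} if it misses $B_1\cup\dots\cup B_k$. By \eqref{E:count} and compactness, once $g_k$ is defined we can choose an $\eps2^{-k}$-cover $\UUu_k$ for $g_k$ so fine that every $g_k$-orbit segment with $3^{k+2}$ points meets a clean member of $\UUu_k$.

For $k=-1,-2$ put $M_k=M_0$, $g_k=f$ and $\UUu_k=\UUu$. For $k\le0$ let $J_k=B_k=\emptyset$. For $U\in\UUu_j$ and $k\ge j$ put
$$U^{(k)}=U\setminus(B_{j+1}\cup\dots\cup B_k)\subseteq M_k.$$
This set is nonempty, open and connected. Indeed, for $k\ge1$ and $k>j$ it is obtained from $U^{(k-1)}$ by removing finitely many arcs and taking the preimage under $\pi_k$.

Put $(\SSs_k,\TTt_k)=(\UUu_{k-2},\UUu_{k-1})$ for even $k$, and $(\SSs_k,\TTt_k)=(\UUu_{k-1},\UUu_{k-2})$ for odd $k$. Let $N_k=N+9^{k+2}$, where $N$ comes from the linking assumption. We shall ensure the following.
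\begin{enumerate}
\item[(i)] $K_k$ is a clean subset of $M_{k-1}$.
\item[(ii)] $g_k^t(S^{(k)})\cap T^{(k)}\ne\emptyset$ for all $S\in\SSs_k$, $T\in\TTt_k$ and $N_k\le t\le N_{k+1}$.
\end{enumerate}
For $k=0$, (ii) holds by assumption. At each stage we fix finitely many orbits witnessing (ii). All later arcs will avoid the lifts of these orbits, and all arcs will avoid the lift of $Y$.

\emph{Step 2: from $k$ to $k+1$.} First we claim that every $g_k$-orbit segment with $9^{k+2}$ points meets $U^{(k)}$ for some clean $U\in\UUu_{k-2}$. By \eqref{E:count}, the segment contains $3^{k+2}$ consecutive points outside $B_1\cup\dots\cup B_k$. By \eqref{E:cover}, they project to a segment of a $g_{k-2}$-orbit, and the claim follows from the choice of $\UUu_{k-2}$.

Suppose that $k$ is even, so $\SSs_{k+1}=\UUu_k$ and $\TTt_{k+1}=\TTt_k$. Consider a triple $(S,T,t)$ as in (ii) for $k+1$. By the claim, there are a clean $U\in\UUu_{k-2}=\SSs_k$ and an integer $s$ such that
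$$t-N_k-9^{k+2}<s\le t-N_k\qquad\text{and}\qquad P:=U^{(k)}\cap g_k^s(S)\ne\emptyset.$$
Both $s$ and $t-s$ exceed $3^{k+1}$, and $N_k\le t-s\le N_{k+1}$. By (ii), the open set
$$Q:=U^{(k)}\cap g_k^{-(t-s)}(T^{(k)})$$
is nonempty. Take a flat arc in $U^{(k)}$ with one end in $P$ and the other in $Q$.

Do this for every triple. By Lemmas~\ref{L:gp} and~\ref{L:wander}, after a small perturbation the arcs are disjoint, their union $K_{k+1}$ is wandering, and it avoids the sets specified above. Condition (i) holds because $U^{(k)}$ is clean. Blow up the orbit of $K_{k+1}$. In the interior of each tube, let $\tau_{k+1}$ send a point $a$ lying over $P$ to a point $b$ lying over $Q$. Then
$$g_{k+1}^{-s}(a)=F_{k+1}^{-s}(a)\in S,\qquad g_{k+1}^{t-s}(a)=F_{k+1}^{t-s}(b)\in T^{(k)}.$$
Neither point lies in $B_{k+1}$, because $J_{k+1}$ is wandering and $s,t-s>3^{k+1}$. This proves (ii).

For odd $k$, use the claim on the backward orbit of a point of $T\in\UUu_k$, and take $P=U^{(k)}\cap g_k^{t-s}(S^{(k)})$ and $Q=U^{(k)}\cap g_k^{-s}(T)$. The rest of the argument is the same.

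\emph{Step 3: convergence and mixing.} Let $E$ be a tube of stage $k+1$, lying over $U\in\UUu_{k-2}$. By (i) and \eqref{E:cover}, $F_{k+1}(E)$ lies over $g_{k-2}(U)$. Since $\pi_{k-2,k+1}$ is $\eps2^{2-k}$-close to the identity, both $E$ and $F_{k+1}(E)$ have diameter at most $12\eps2^{-k}$. Hence $D(g_{k+1},g_k)\le25\eps2^{-k}$. So $g_k$ converges to a homeomorphism $g$ with $D(g,f)\le50\eps$, and $g$ is isotopic to $f$ by (H1).

By Lemma~\ref{L:limit}, $g$ retains every $g_k$ via $p_k$. The retained sets contain the lift of $Y$ and the orbits witnessing (ii). The meshes of the covers $p_j^{-1}(\UUu_j)$ tend to zero, and the intervals $[N_k,N_{k+1}]$ cover all large integers. Therefore (ii) shows that $g$ is mixing.

\emph{Step 4: invariant measures.} Regard $J_k$ as a subset of $M$ by means of $p_k$. These sets are pairwise disjoint by (i). Put $L_k=\bigcup_{m>k}J_m$. Passing to the limit in \eqref{E:cover} gives
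\begin{equation}\label{E:coverlim}
p_k\,g=g_k\,p_k\qquad\text{outside }L_k.
\end{equation}

We claim that consecutive visits of a $g$-orbit to $L_k$ are more than $3^{k+1}$ apart. Let $x\in J_m$ and $g^t(x)\in J_l$ be such visits, with $m,l>k$.

If $m\le l$, then \eqref{E:coverlim} gives $p_m(g^tx)\in g_m^t(J_m)$. As $J_m$ is wandering for $g_m$, we have $m<l$. As $J_l$ misses $B_m$, we have $t>3^m$.

If $m>l$, then $p_m(gx)=F_m(x')$, where $x'=\tau_m(p_mx)\in J_m$. The point $\pi_m(x')$ lies in the clean set $K_m$. So \eqref{E:cover} and \eqref{E:coverlim} give $p_l(g^tx)=g_l^t(\pi_{l,m}x')$. Thus $x'$ lies over $g_l^{-t}(J_l)$. As $J_m$ misses $B_l$, we have $t>3^l$. The claim follows.

Let $\mu$ be a $g$-invariant measure. By the claim, $\mu(L_k)\le3^{-k-1}$. On the other hand, by \eqref{E:coverlim} an orbit must visit $L_k$ between any two visits to $J_k$. Hence $\mu(J_k)\le\mu(L_k)$, and so $\mu(L_{k-1})\le2\mu(L_k)$. Consequently
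$$\mu(L_0)\le2^k\,3^{-k-1}\quad\text{for every }k,\qquad\text{that is,}\qquad\mu(L_0)=0.$$
By \eqref{E:coverlim}, each $(p_k)_*\mu$ is $g_k$-invariant, so it vanishes on the orbit of $K_{k+1}$. This says that $\mu$ is carried by the lift of the retained set of Lemma~\ref{L:limit}(b). Thus $g$ retains $f$ faithfully.
\end{proof}

For chain transitive maps, the linking assumption can be met by a small perturbation.

\begin{lemma}\label{L:link}
Let $f$ be admissible and chain transitive, and let $\UUu$ be an $\eps$-cover for $f$. There is a homeomorphism $g$ with $D(g,f)<3\eps$ which links $\UUu$ and retains $f$ faithfully.
\end{lemma}

\begin{proof}
For all large $t$ and all $U,V\in\UUu$, there are $U_0=U,U_1,\dots,U_t=V$ in $\UUu$ with $f(U_i)\cap U_{i+1}\ne\emptyset$. Consecutive sets $V_i=f^{-i}(U_i)$ intersect. So there are a flat arc $\gamma:[-1,1]\to M$ and numbers $-1<s_0<\dots<s_{t+1}<1$ with $\gamma[s_i,s_{i+1}]\subseteq V_i$. To construct it, repeatedly drag the end of the arc through the next set $V_i$, avoiding the earlier part of the arc; this is possible by (H2) and (H4).

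Choose such an arc for each $U,V$ and each of $1000$ consecutive large values of $t$. Perturb the arcs so that they are disjoint with wandering union, and take a blow-up $(F,\pi)$ very close to $(f,\id)$. Let $E$ be the tube of $\gamma$. For $0\le i\le t$, choose an element of $\HHh(\Int F^i(E)\cap\pi^{-1}(U_i))$ which sends $F^i(0,s_i)$ to $F^i(0,s_{i+1})$. All these maps have disjoint supports. Let $\tau$ be their product and put $g=F\tau$. Then $(0,s_0)\in U$ and $g^t(0,s_0)=F^t(0,s_t)\in V$. The bound on $D(g,f)$ follows from those on $\diam U_i$ and $\diam f(U_i)$.
\end{proof}

\section{Inserting a zero-dimensional system}\label{S:insert}

For a cyclic permutation $T$, the next proposition closes a periodic chain and creates exactly one new ergodic measure.

\begin{proposition}\label{P:insert}
Let $f$ be admissible and $\eps>0$. There is $\delta>0$ with the following property. Let $T$ be a fixed point free homeomorphism of a zero-dimensional compact metric space $C$, and let $\varphi:C\to M$ be continuous with $d(f\varphi,\varphi T)<\delta$. Then there are an admissible homeomorphism $g$, a surjection $\pi$ and an embedding $\psi:C\to M$ such that:
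\begin{enumerate}
\item[(a)] $D(g,f)$, $d(\pi,\id)$ and $d(\psi,\varphi)$ are less than $\eps$;
\item[(b)] $g\psi=\psi T$, and $g$ retains $f$ via $\pi$;
\item[(c)] every ergodic measure of $g$ is the lift of an $f$-invariant measure or is carried by $\psi(C)$.
\end{enumerate}
In particular, $h(g)=\max\{h(f),h(T)\}$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. Choose $\delta$ so that any two $\delta$-close points lie in a connected open set of diameter less than $\eta$. Partition $C$ into small nonempty clopen sets $C_j$ with $T(C_j)\cap C_j=\emptyset$. Call $e=(i,j)$ an \emph{edge} if $C_e=C_i\cap T^{-1}(C_j)$ is nonempty; then $i\ne j$.

The periodic points of $f$ form a meager set. So, if the partition is fine enough, there are points $x_j$ with distinct infinite orbits such that $x_j$ is $\eta$-close to every point of $\varphi(C_j)$, and $d(f(x_i),x_j)<\delta$ for every edge $(i,j)$. Let $U_e$ be a connected open set of diameter less than $\eta$ containing $P_e=\{f(x_i),x_j\}$.

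\emph{Step 1: balls joined by arcs.} Let $O$ be the union of the orbits of the points $x_j$. Blow it up as in Corollary~\ref{C:blow}, obtaining $q:\widehat M\to M$ and a lift $\widehat f$ of $f$. For each edge $e=(i,j)$ we want a flat arc $\widehat K_e\subseteq q^{-1}(U_e)$ with these properties:
\begin{itemize}
\item it runs from the interior of the ball $q^{-1}(f(x_i))$ to the interior of the ball $q^{-1}(x_j)$, and meets no other ball over $O$;
\item the arcs $\widehat f^{\,t}(\widehat K_e)$, for all $t\in\ZZZ$ and all $e$, are pairwise disjoint.
\end{itemize}

We construct these arcs one at a time. For a finite set $P\subseteq O$, let $M(P)$ be the manifold in which only the points of $P$ are blown up. Take a flat arc $K_e\subseteq M(P_e)$, lying over $U_e$, which joins the interiors of the two balls. By Lemmas~\ref{L:gp} and~\ref{L:wander}, after a small perturbation:
\begin{enumerate}
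\item[(1)] $K_e$ misses $O\setminus P_e$;
\item[(2)] $K_e$ misses the images in $M(P_e)$ of all iterates of the arcs constructed earlier;
\item[(3)] no $f^t$, $t\ne0$, maps a point of $K_e$ outside the two balls to another such point or to itself.
\end{enumerate}
To justify (2), consider an iterate $\widehat f^{\,t}(\widehat K_{e'})$ and put $P'=f^t(P_{e'})$. Its image in $M(P')$ is a flat arc missing $O\setminus P'$. The manifolds $M(P')$ and $M(P_e)$ coincide over the complement of the symmetric difference of $P'$ and $P_e$. So its image in $M(P_e)$ consists of countably many flat arcs and finitely many points, and is thin. For (3), note that $f^t$ induces a homeomorphism between open subsets of $M(P_e)$, whose fixed point set is a copy of $\Fix(f^t)$.

Let $\widehat K_e$ be the preimage of $K_e$ in $\widehat M$. The space $\widehat M$ is obtained from $M(P_e)$ by blowing up the points of $O\setminus P_e$. So, by (1) and Lemma~\ref{L:fibre}, some homeomorphism $\widehat M\to M(P_e)$ maps $\widehat K_e$ onto $K_e$, and hence $\widehat K_e$ is flat. Disjointness of the iterates follows from (1)--(3), since $f(x_i)$ and $x_j$ have different orbits.

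\emph{Step 2: balls joined by tubes.} Now blow up the orbit of $\bigcup_e\widehat K_e$. Combining the two blow-ups, we obtain $F$ and $\pi$, as close to $f$ and $\id$ as we wish, with $\pi F=f\pi$. Let $E_e$ be the tube of $\widehat K_e$, and put $A_j=\pi^{-1}(x_j)$. Let $\Omega_j\subseteq A_j$ be the preimage of the open ball over $x_j$; it is open and connected. Write $E$, $A$, $\Omega$ for the respective unions, and put $S=A\cup E$.

The sets $A$ and $E$ are wandering for $F$, and $E$ meets $F^t(A)$ only for $t=0,1$. Hence
\begin{equation}\label{E:incidence}
F(S)\cap S\subseteq F(A),\qquad F^t(S)\cap S=\emptyset\quad\text{for }t\ge2.
\end{equation}
The map $F$ retains $f$ faithfully, and the lift of the retained set is the complement of the orbit of $S$.

Choose $a<1$ so close to $1$ that, in the coordinates of each tube $E_e$ with $e=(i,j)$,
$$z_e^-=(0,-a)\in F(\Omega_i),\qquad z_e^+=(0,a)\in\Omega_j.$$
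Let $\ell_e=\{0\}\times[-a,a]\subseteq E_e$.

\emph{Step 3: aligning the ends of the tubes.} In each $\Omega_j$ fix a chart and a segment $\Lambda_j$ of its first coordinate axis, and put $\Lambda=\bigcup_j\Lambda_j$. For the edges $e=(i,j)$ choose pairwise distinct points $w_e^-\in\Lambda_i$ and $w_e^+\in\Lambda_j$. By (H2) and (H3), there are $\alpha,\beta\in\HHh(\Omega)$ such that, for small $v$,
\begin{equation}\label{E:germs}
\alpha(z_e^++v)=w_e^++\bar v,\qquad\beta F^{-1}(z_e^-+v)=w_e^-+\bar v.
\end{equation}
Here $\bar v$ is either $v$ or its reflection in the second coordinate, the choice depending on $e$ and on the sign. Since $n\ge3$, this reflection preserves both the height and the first axis.

Put $I^+=\bigcup_e\alpha(\ell_e)$ and $I^-=\bigcup_e\beta F^{-1}(\ell_e)$. We can arrange that
\begin{equation}\label{E:axes}
I^+\cap I^-=\emptyset,\qquad I^\pm\cap\Lambda=\{w_e^\pm:e\text{ an edge}\}.
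\end{equation}
Indeed, $I^+$ and $I^-$ are already disjoint outside $\Omega$. Near $w_e^\pm$, the set $I^\pm$ is a vertical segment. First apply Lemma~\ref{L:gp} in $\Omega$ minus small closed balls around the points $w_e^-$, to move the rest of $I^-$ off $\Lambda$. Then apply it in $\Omega$ minus small closed balls around the points $w_e^+$, to move the rest of $I^+$ off $\Lambda\cup I^-$. Composing $\beta$ and $\alpha$ with these perturbations does not affect \eqref{E:germs}.

For small $r>0$ consider
$$Y_e=\{|u|\le r,\ |s|\le a+r\}\subseteq\Int E_e,\qquad W_j=\{\dist(u,\Lambda_j)\le r,\ |s|\le r\}\subseteq\Omega_j,$$
and put $W=\bigcup_jW_j$. By \eqref{E:axes} and compactness, if $r$ is small enough, then:
\begin{enumerate}
\item[(4)] $\alpha(Y_e)\cap\beta F^{-1}(Y_{e'})=\emptyset$ for all edges $e,e'$;
\item[(5)] the first formula in \eqref{E:germs} is valid on $Y_e\cap\alpha^{-1}(W)$, and the second one on $Y_e\cap F\beta^{-1}(W)$.
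\end{enumerate}
We also take $r$ so small that \eqref{E:germs} holds for $|v|\le r$, and that the $r$-balls around the points $w_e^\pm$ are disjoint.

\emph{Step 4: the perturbation.} Let $\iota_e$ embed $C_e$ in the part $|u|<r$ of the first axis. Choose a continuous function $\theta_e:\{|u|\le r\}\to[0,1]$ which vanishes for $|u|=r$ and equals $1$ exactly on $\iota_e(C_e)$. Let $\Delta$ be the tent function on $[-a-r,a+r]$ which vanishes at the ends and has its peak $\Delta(-a)=2a$. Define a homeomorphism $\tau$ by
$$\tau(u,s)=(u,\ s+\theta_e(u)\Delta(s))\quad\text{on }Y_e,$$
and let $\tau$ be the identity outside the sets $Y_e$.

For $c\in C_e$ put $\psi^\pm(c)=w_e^\pm+\iota_e(c)$. Both $\psi^+$ and $\psi^-$ are embeddings of $C$, and $\alpha\tau F\beta^{-1}\psi^-=\psi^+$.

There is a height preserving $\kappa\in\HHh(\Int W)$ with $\kappa\psi^+=\psi^-T$. To see this, note that in $W_j$ we have to extend a homeomorphism $\chi$ between two compact subsets of the first axis. We use Klee's trick. Extend $\chi$ to a continuous real function, take a small $\sigma>0$, and choose a continuous function $G$ with $G(\sigma\chi(x))=\chi(x)-x$ on the original domain. In the first two coordinates, apply in turn the shears
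$$(x,y)\mapsto(x,y+\sigma\chi(x)),\qquad(x,y)\mapsto(x+G(y),y),\qquad(x,y)\mapsto(x,y-\sigma x).$$
They take $(x,0)$ to $(\chi(x),0)$. Each shear moves points along parallel horizontal lines, so it can be cut off inside $W_j$.

Finally put
$$\tilde g=\kappa\alpha\tau F\beta^{-1},\qquad g=\beta^{-1}\tilde g\beta=(\beta^{-1}\kappa\alpha\tau)F,\qquad\psi=\beta^{-1}\psi^-.$$
Then $g\psi=\psi T$. The homeomorphism $\beta^{-1}\kappa\alpha\tau$ is the identity outside $S$, so $g=F$ outside the orbit of $S$. This gives (b). The diameters of the sets $A_j$ and $E_e$ are at most $\eta+2d(\pi,\id)$, and $\psi(C_j)\subseteq A_j$. So (a) holds if $\eta$ is small and $(F,\pi)$ is close to $(f,\id)$.

\emph{Step 5: invariant measures.} Let $\mu$ be an ergodic measure of $g$. If $\mu(S)=0$, then $g=F$ almost everywhere. Hence $\mu$ is $F$-invariant, and it is a lift.

Suppose that $\mu(S)>0$. By \eqref{E:incidence}, a $g$-orbit which leaves $S$ never returns, and a point of $S$ whose image lies in $S$ belongs to $A$. So $\mu(A)=1$. As $\beta$ preserves $A$, the $\tilde g$-invariant measure $\tilde\mu=\beta_*\mu$ is also carried by $A$.

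Let $z$ be a point whose entire $\tilde g$-orbit lies in $A$. Then $y=F\beta^{-1}(z)$ lies in $F(A)$, while $\tau(y)\in A$. So $\tau$ moves $y$, and therefore $y,\tau(y)\in Y_e$ for some $e$. The same reasoning, applied to $\tilde g(z)$, gives $\tilde g(z)\in\beta F^{-1}(Y_{e'})$ for some $e'$. By (4), $\kappa$ must move $\alpha\tau(y)$. Hence $\alpha\tau(y)$ and $\tilde g(z)$ lie in $W$. Since this applies to every point of the orbit, the whole orbit lies in $W$.

Let $s$ be the height of $z$. By (5), $y=(u,s-a)$ for some $u$, and the height of $\tilde g(z)$ is
$$s+\theta_e(u)\Delta(s-a)-2a\ \le\ s.$$
Equality holds only if $s=0$ and $u\in\iota_e(C_e)$, that is, only if $z\in\psi^-(C)$. The integral of the height is invariant, so equality holds $\tilde\mu$-almost everywhere. This proves (c).

By (c), $\Fix(g^t)$ is the union of a copy of $\Fix(f^t)$ and a compact subset of $\psi(C)$, so $g$ is admissible. The entropy formula follows from the variational principle.
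\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

\begin{theoremMain}
\theoremMainText
\end{theoremMain}

\begin{proof}
(a) Apply Proposition~\ref{P:mixing} with $\UUu=\{M\}$ and $\eps>\diam M$. If $f$ is chain transitive, take instead an $\eps$-cover with small $\eps$ and apply Lemma~\ref{L:link} first. The cover is a $7\eps$-cover for the resulting map, which is isotopic to $f$ by (H1). Then apply Proposition~\ref{P:mixing}.

(b) By (a) we may assume that $f$ is chain transitive; no replacement is needed if $f$ preserves $\lambda$. Put $H=\max\{h(f),h_\nu(T)\}$. By the Jewett--Krieger theorem \cite{Jew,Kri}, we may assume that $T$ is a minimal, uniquely ergodic homeomorphism of a Cantor set $C$, with invariant measure $\nu$. Then $h(T)=h_\nu(T)$. Let $(C',T',\nu')$ be such a model of a measure-theoretically mixing system of zero entropy, for instance of a mixing rank one transformation \cite{Orn}. Then $T'$ is topologically mixing.

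\emph{Step 1: a sequence of perturbations.} Starting with $g_0=f$, we construct admissible mixing homeomorphisms $g_k$, surjections $\pi_k$ and embeddings $\psi_k:C\to M$, for $k\ge1$. The number $\eps_k>0$ may be chosen arbitrarily small once stage $k-1$ is complete. The following will hold.
\begin{enumerate}
\item[(i)] $g_k$ retains $g_{k-1}$ via $\pi_k$, with $D(g_k,g_{k-1})<\eps_k$, $d(\pi_k,\id)<\eps_k$ and $h(g_k)\le H$.
\item[(ii)] $g_k\psi_k=\psi_kT$, and $\psi_k(C)$ is $\eps_k$-dense.
\item[(iii)] For $k\ge2$, $d(\psi_k(c),\psi_{k-1}(c))<\eps_k$ outside a set of measure less than $\eps_k$.
\item[(iv)] $g_k$ has an $\eps_k$-dense periodic orbit, and a mixing invariant measure with $\eps_k$-dense support.
\end{enumerate}

Given $g_{k-1}$, take an $\eps'$-cover $\UUu$ for it, with $\eps'=\eps_k/200$. Apply Proposition~\ref{P:insert}, with a very small $\eps$, to the disjoint union of $(C,T)$, $(C',T')$ and a cycle of length at least two. On $C$ and $C'$ the map $\varphi$ is supplied by Lemma~\ref{L:chains}; on $C$ we use part (b) of that lemma with $\psi_{k-1}$ if $k\ge2$. On the cycle, $\varphi$ is a closed $\delta$-dense $\delta$-chain.

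If $\eps$ and $\delta$ are small enough, then $\UUu$ is still an $\eps'$-cover for the resulting map $g'$, and each of the three inserted systems meets every member of $\UUu$. As $T'$ is mixing, $g'$ links $\UUu$. Apply Proposition~\ref{P:mixing} to $g'$, with $Y$ the inserted copy of $C$. This gives $g_k$, and $\psi_k$ is the lift of the inserted embedding of $C$. Properties (i)--(iv) follow from the two propositions.

\emph{Step 2: the choice of $\eps_k$.} Let $\operatorname{cov}(t,\eta,g)$ be the least number of closed sets covering $M$ whose images under $g^i$, $0\le i<t$, all have diameter less than $\eta$. It is submultiplicative in $t$ and upper semicontinuous in $g$, and
$$h(g)=\lim_{\eta\to0}\ \inf_t\frac1t\log\operatorname{cov}(t,\eta,g).$$
If $H<\infty$, choose $t_k$ with $\operatorname{cov}(t_k,1/k,g_k)<e^{t_k(H+1/k)}$.

Let the numbers $\eps_k$ decrease so quickly that $(\pi_k)$ is $1$-fast and the tails $\eps_k^*=\sum_{l>k}\eps_l$ satisfy $\eps_k^*<\eps_k$ and the following conditions.
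\begin{enumerate}
\item[(1)] If $H<\infty$, the last bound on $\operatorname{cov}$ holds for all maps $\eps_k^*$-close to $g_k$.
\item[(2)] $3\eps_k^*<d(\psi_k(c),\psi_k(c'))$ whenever $c,c'\in C$ are at distance at least $1/k$.
\item[(3)] $\eps_k^*<\nu(\psi_k^{-1}(B(x,2\eps_k)))$ for every $x\in M$.
\end{enumerate}
The right side of (3) is bounded away from zero, by (ii) and because $\nu$ has full support. Thus each condition bounds $\eps_k^*$ by a positive number known at stage $k$, and all of them can be met.

\emph{Step 3: the limit.} Let $g=\lim g_k$. If $\sum\eps_k$ is small, then $g$ is close and isotopic to $f$. By (1), $h(g)\le H$. By Lemma~\ref{L:limit}, $g$ retains every $g_k$ via a map $2^{-k}$-close to the identity. So (iv) shows that $g$ has dense periodic points. It also shows that any two nonempty open sets have positive measure for some mixing invariant measure. Hence $g$ is mixing.

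As in the usual proofs of embedding theorems (see \cite{CM}), we now pass to the limit of the maps $\psi_k$. By (iii) and the Borel--Cantelli lemma, there is a Borel set of full measure on which, for each point $c$, the inequality in (iii) holds for all large $k$. On this set $\psi_k$ converges to a map $\psi$, which is injective by (2). Moreover, $g\psi=\psi T$ almost everywhere. Therefore $\mu=\psi_*\nu$ is non-atomic, and $(M,\mu,g)$ is isomorphic to $(C,\nu,T)$.

The map $\psi$ is $\eps_k^*$-close to $\psi_k$ outside a set of measure less than $\eps_k^*$. By (3), every ball of radius $3\eps_k$ has positive $\mu$-measure. So $\mu$ is good. Since $g$ retains $f$ and preserves $\mu$, the variational principle gives $h(g)=H$.

By Lemma~\ref{L:OU}, there is $\xi$ isotopic to the identity with $\xi_*\mu=\lambda$. The homeomorphism $\xi g\xi^{-1}$ has all the required properties. If $f$ preserves $\lambda$, use Lemma~\ref{L:chains}(a) for $C$ at the first stage. Then $(\psi_1)_*\nu$, and hence $\mu$, can be made as close to $\lambda$ as we wish. By Lemma~\ref{L:OU}, $\xi$ can then be taken close to the identity, so $\xi g\xi^{-1}$ is close to $f$.
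\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:smooth}]
Diffeomorphisms with only countably many periodic points are $C^\infty$-dense, by the Kupka--Smale theorem. The same is true among volume preserving diffeomorphisms \cite{Rob}. Topological entropy is upper semicontinuous in the $C^\infty$ topology \cite{Yom,New}. So $f$ is approximated by admissible diffeomorphisms of entropy less than $c$, which preserve $\lambda$ if $f$ does. Apply part (b) to one of them, with $T$ a Bernoulli shift of entropy $c$.
\end{proof}

\begin{remark}
If the final conjugation is omitted, the proof of (b) shows that every admissible chain transitive homeomorphism is a uniform limit of mixing Devaney chaotic homeomorphisms with the same entropy. Conversely, a uniform limit of transitive homeomorphisms is chain transitive. So chain transitivity is the only obstruction to such an approximation of an admissible homeomorphism.
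\end{remark}

\end{document}
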